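# A short proof of sharp stability for the two-power affine Hardy–Littlewood–Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Wu recently studied the affine Hardy–Littlewood–Sobolev (HLS) inequality under the constraint $\frac12\int(f^{q-\varepsilon}+f^{q+\varepsilon})=1$. They found the asymptotics of its sharp constant and proved quadratic stability for small $\varepsilon$. We give a short proof of both theorems. It uses neither Christ's sharpened Riesz–Sobolev inequality nor the quantitative stability theorem for the HLS inequality. The argument is uniform in $\varepsilon$, so it also shows that the radial extremal is unique and that the stability constants have exact order $\varepsilon^2$. The latter answers a question of Wei and Wu.

## 1. Introduction

Fix $n\ge2$ and $0<\alpha<n$, and put
$$\lambda=n-\alpha,\qquad p=\frac n\lambda,\qquad q=\frac{2n}{n+\alpha}\in(1,2).$$
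Let $\mathbb B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb R^n$, and let $\mu$ be the uniform probability measure on $\mathbb S$. The Euclidean and affine Riesz energies are
$$H(f,h)=\iint\frac{f(x)h(y)}{|x-y|^{\lambda}}\,dx\,dy,\qquad \mathscr A(f)=|\mathbb S|\,\|D_f\|_{L^{n/\alpha}(\mu)},$$
where $D_f(\xi)=\int_0^\infty r^{\alpha-1}\int f(x)f(x+r\xi)\,dx\,dr$.

For $0\le\varepsilon<q-1$ put $a=q-\varepsilon$, $b=q+\varepsilon$, $X=L^a\cap L^b$, and
$$\|f\|_X=\max\{\|f\|_a,\|f\|_b\},\qquad M(f)=\tfrac12\int(f^a+f^b),$$
$$C_\varepsilon=\sup\{H(f,f):f\ge0,\ M(f)=1\}.$$
By (2) below, $\mathscr A$ has the same supremum. For $\varepsilon>0$, let $\mathcal E_\varepsilon$ be the set of radial nonincreasing maximizers. With $\psi=\Gamma'/\Gamma$, define
$$Z=\frac{\pi^{n/2}\Gamma(n/2)}{\Gamma(n)},\qquad \rho=Z^{1/n}e^{\psi(n)-\psi(n/2)},\qquad V=\frac{n^2}{q^2}\big(\psi'(n/2)-\psi'(n)\big),$$
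$$U(x)=Z^{-1/q}\Big(\frac{\rho}{1+\rho^2|x|^2}\Big)^{n/q}.$$

**Theorem 1.** *For $0<\varepsilon<q-1$ the set $\mathcal E_\varepsilon$ is nonempty. For any choice of $u_\varepsilon\in\mathcal E_\varepsilon$, as $\varepsilon\to0^+$,*
$$\frac{C_\varepsilon}{C_0}=1-\frac Vq\varepsilon^2+o(\varepsilon^2),\qquad \|u_\varepsilon\|_q^2=1-\frac Vq\varepsilon^2+o(\varepsilon^2),\qquad u_\varepsilon\to U\ \text{ in }L^q.$$

**Theorem 2.** *There are $c,C>0$ and $0<\varepsilon_0<\min\{q-1,\,2-q,\,\frac n\alpha-q\}$, depending only on $n$ and $\alpha$, such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(i) $\mathcal E_\varepsilon$ consists of a single function $u_\varepsilon$.*

*(ii) Every $f\ge0$ with $M(f)=1$ satisfies*
$$C_\varepsilon-H(f,f)\ge c\,\varepsilon^2\inf_{y\in\mathbb R^n}\|f-u_\varepsilon(\cdot-y)\|_X^2,$$
$$C_\varepsilon-\mathscr A(f)\ge c\,\varepsilon^2\inf_{y\in\mathbb R^n,\ T\in\mathrm{SL}(n)}\|f-u_\varepsilon(T(\cdot-y))\|_X^2.$$
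*Both estimates also hold with $\|\cdot\|_q$ in place of $\|\cdot\|_X$.*

*(iii) In each of these four estimates the best constant is at most $C\varepsilon^2$. None of them holds with a positive constant if the power $2$ of the distance is lowered.*

### Previous results

Lieb [Li] determined $C_0$ and its optimizers, and Haddad and Ludwig [HL] proved the affine inequality. Quadratic stability of the HLS inequality is due to Carlen [Ca], with explicit constants in [CLT]. Existence of maximizers for $\varepsilon>0$ is covered by [GHLM]. For stability of affine Sobolev inequalities, see [FLZ, FLY].

Wei and Wu [WW, Theorems 1.1 and 1.2] proved Theorem 1 and a weaker form of Theorem 2. In their version $\mathcal E_\varepsilon$ is finite, and unspecified constants $k_\varepsilon>0$ replace $c\varepsilon^2$. They proved the upper bound in (iii) and left the matching lower bound open. I know of no other proof of their theorems.

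### What is new

The main contribution is a simpler proof. Uniqueness and the lower bound $c\varepsilon^2$ are by-products. We treat the angular part of the kernel as a second unknown, which makes the energy trilinear, and we prove one local estimate for the pair.

| Step | In [WW] | Here |
|---|---|---|
| Asymptotics | Quantitative HLS stability, a logarithmic double integral, and a separate identification of the scale | One chain of inequalities and Fatou's lemma (§3) |
| Control of anisotropy | Christ's sharpened Riesz–Sobolev inequality [Ch] | A Bessel recurrence (Lemma 5) and the intermediate value theorem along a Steiner flow (§6) |
| Mixed term | Spherical cap estimates and dyadic sums of compact operators | Cauchy–Schwarz (Lemma 4) |
| Expansion | A Euclidean expansion, then a nonlinear affine one with cases depending on $n/\alpha$ | One expansion for both energies and all $\alpha$ (§5) |
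| Nonradial compactness | A concentration-compactness argument for each $\varepsilon$ | Only the classical case $\varepsilon=0$ is used |

Several ideas are borrowed. The overall scheme is that of Bianchi and Egnell [BE]. The product form of the inequality, the use of Fatou's lemma for logarithmic moments, the normalization by convex remainders and the dilation test are from [WW]. Passing from local to global estimates by a flow follows [Ch, DEFFL], and perturbations are cut by size in [DEFFL, WW]. Affine Hessians are split into angular sectors in [FLZ]. We compare sectors by positivity, as Lenzmann [Le] does for the Hartree equation. Our normalization under $\mathrm{SL}(n)$ is an extremal position of the kind studied in [BR].

## 2. Preliminaries

Write $\mathcal D_\theta f(x)=e^{n\theta/q}f(e^\theta x)$. For $g=(s,\theta,y)\in\mathbb R^{n+2}$ let
$$gf=e^s(\mathcal D_\theta f)(\cdot-y),\qquad \zeta_i=U^{-1}\,\partial_{g_i}(gU)\big|_{g=0}.$$
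Up to nonzero factors, the $\zeta_i$ are the bounded functions
$$1,\qquad \frac{1-\rho^2|x|^2}{1+\rho^2|x|^2},\qquad \frac{x_k}{1+\rho^2|x|^2}\quad(1\le k\le n).$$
Let $\mathcal Y_\ell$ be the space of spherical harmonics of degree $\ell$ on $\mathbb S$, and let $f^*$ be the symmetric decreasing rearrangement of $|f|$.

### 2.1. Classical results used

**(F1) Rearrangement** [LL, Chapter 3]. For nonnegative functions, $\iint f(x)h(y)k(x-y)\,dx\,dy$ does not decrease when $f,h,k$ are replaced by $f^*,h^*,k^*$. Also $\|f^*-h^*\|_q\le\|f-h\|_q$.

**(F2) The sharp HLS inequality** [Li, Lio]. One has $|H(f,h)|\le C_0\|f\|_q\|h\|_q$. The functions $f\ge0$ with $\|f\|_q=1$ and $H(f,f)=C_0$ are the translates of the $\mathcal D_\theta U$. If $f_j\ge0$, $\|f_j\|_q\to1$ and $H(f_j,f_j)\to C_0$, then suitable translates of suitable $\mathcal D_{\theta_j}f_j$ converge to $U$ in $L^q$.

**(F3) The Funk–Hecke eigenvalues** [FL]. If $0\ne\phi\in L^2(U^qdx)$ is orthogonal to all $\zeta_i$, then
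$$H(U\phi,U\phi)<(q-1)\,C_0\int U^q\phi^2.$$
Indeed, under stereographic projection the $\zeta_i$ span the harmonics of degree at most $1$ on $S^n$. In degree $\ell$, the form $H(U\phi,U\phi)/C_0$ has eigenvalue $\prod_{k=0}^{\ell-1}\frac{n-\alpha+2k}{n+\alpha+2k}$. This equals $q-1$ for $\ell=1$ and decreases strictly in $\ell$.

**(F4) Continuous Steiner symmetrization** ([BLL, Br]; see also [Ch, §3]). For each hyperplane through $0$ there is a flow $E\mapsto E^\tau$, $0\le\tau\le1$, on sets of finite measure modulo null sets, joining $E$ to its Steiner symmetral. On each perpendicular line, intervals slide towards the hyperplane at a speed proportional to the distance of their midpoints, and they merge on contact.

The flow preserves measure and inclusions, and it is continuous in $\tau$ for the metric $|E\triangle F|$. By construction it commutes with $x\mapsto rx$ for $r\neq0$. The integral $\iint1_{E^\tau}(x)1_{F^\tau}(y)1_{G^\tau}(x-y)\,dx\,dy$ is nondecreasing in $\tau$. Finitely many Steiner symmetrizations bring any given set arbitrarily close to the centered ball of the same measure.

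### 2.2. The kernel as an unknown

For an even function $\omega$ on $\mathbb S$, define the symmetric form
$$H_\omega(f,h)=\iint\frac{f(x)h(y)}{|x-y|^\lambda}\,\omega\Big(\frac{x-y}{|x-y|}\Big)\,dx\,dy.$$
Its kernel has rearrangement $\|\omega\|_p|z|^{-\lambda}$, where norms on $\mathbb S$ refer to $\mu$. Hence
$$|H_\omega(f,h)|\le\|\omega\|_pH(f^*,h^*)\le C_0\|\omega\|_p\|f\|_q\|h\|_q.\tag{1}$$

A *shape* is a measurable set $K=-K$ with $|K|=|\mathbb B|$ and $rK\subset K$ for $0<r<1$, all modulo null sets. By Fubini's theorem in polar coordinates, the shapes are exactly the sets
$$K=\{r\xi:0\le r<\Omega(\xi)^{1/\lambda}\}\qquad\text{with }\Omega\ge0\text{ even and }\|\Omega\|_p=1.$$
We write $H_K=H_\Omega$, so that $H_{\mathbb B}=H$. For $0\le f\in L^q$ we have $H_K(f,f)=|\mathbb S|\int\Omega D_f\,d\mu$. Since $D_f$ is even and $p'=n/\alpha$, duality and (1) give
$$H(f,f)\le\mathscr A(f)=\max_KH_K(f,f)\le H(f^*,f^*).\tag{2}$$
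We also have the layer-cake formula
$$H_K(f,f)=\lambda\int_0^\infty r^{-\lambda-1}\iint f(x)f(y)1_{rK}(x-y)\,dx\,dy\,dr.\tag{3}$$
It shows that $H_K(f,f)$ is invariant under $(f,K)\mapsto(f\circ T^{-1},TK)$ for $T\in\mathrm{SL}(n)$.

To remove this invariance, put
$$m(K)=\frac{\lambda}{|\mathbb S|}\int_K|x|^{-\alpha}dx=\int\Omega\,d\mu\le1,\qquad \sigma(K)=\Big(1-\sup_{T\in\mathrm{SL}(n)}m(TK)\Big)^{1/2}.$$
Then $\sigma(\mathbb B)=0$. Comparison with a centered ball gives $|m(TK)-m(TK')|\le(|K\triangle K'|/|\mathbb B|)^{1/p}$, so $\sigma$ is continuous.

The supremum is attained. Indeed,
$$m(TK)=\int\Omega(\xi)|T\xi|^{-\alpha}d\mu(\xi).$$
The functions $|T\xi|^{-\alpha}$ have norm $1$ in $L^{p'}(\mu)$ and tend to $0$ in measure as $\|T\|\to\infty$. So they tend to $0$ weakly, and $m(TK)\to0$.

Call $K$ *normal* if the supremum is attained at $T=I$. The ball is normal, and every shape has a normal image under $\mathrm{SL}(n)$. For normal $K$, differentiating along $T=e^{sS}$ with $S$ symmetric and traceless gives $\int\Omega(\xi)\,\xi\cdot S\xi\,d\mu=0$. Thus $\omega=\Omega-1$ satisfies
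$$\int\omega\,d\mu=-\sigma(K)^2,\qquad \omega\perp\mathcal Y_2.\tag{4}$$

### 2.3. The scale-invariant form

For $f\ge0$ let $N(f)=\big(\int f^a\int f^b\big)^{1/(2q)}$. Then
$$\|f\|_q\le N(f)\le\|f\|_X,\qquad N(f)^q\le M(f).$$
The map $f\mapsto gf$ multiplies both $N(f)^2$ and $H_K(f,f)$ by $e^{2s}$. For $0\ne f\in X$ it can be used to arrange $\int f^a=\int f^b=1$, and then $M(f)=N(f)=1$. Together with (2), this gives
$$\delta_\varepsilon(f,K):=N(f)^2-C_\varepsilon^{-1}H_K(f,f)\ge0.\tag{5}$$
In particular, if $u\ge0$, $M(u)\le1$ and $H(u,u)=C_\varepsilon$, then $1\le N(u)^q\le M(u)\le1$. Therefore
$$\int u^a=\int u^b=1.\tag{6}$$

## 3. Proof of Theorem 1

We use
$$M(f)=\int f^q\cosh(\varepsilon\log f)\ge\int f^q\Big(1+\frac{\varepsilon^2}2\log^2f\Big).\tag{7}$$

**Lemma 3.** *If $f_j=f_j^*$ and $\int f_j^q(1+\log^2f_j)$ is bounded, then a subsequence converges almost everywhere and in $L^q$.*

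*Proof.* Monotonicity gives $f_j(x)\le C|x|^{-n/q}$, so by Helly's theorem a subsequence converges almost everywhere. Fix $L>0$. The set $\{|\log f_j|\le L\}$ lies in a ball independent of $j$, and $f_j\le e^L$ there. The integral of $f_j^q$ over its complement is at most $C/L^2$. So Vitali's theorem applies. ∎

Fix $\varepsilon>0$ and take a maximizing sequence with $f_j=f_j^*$. By (7) and Lemma 3, a subsequence converges to some $u=u^*$ with $H(u,u)=C_\varepsilon$ and $M(u)\le1$. By (6), $u\in\mathcal E_\varepsilon$.

For the asymptotics, the beta integral gives, for small $|s|$,
$$\int U^{q+s}=\rho^{ns/q}Z^{-1-s/q}\,\pi^{n/2}\,\frac{\Gamma(n/2+ns/q)}{\Gamma(n+ns/q)}.$$
At $s=0$, the logarithm of this expression has value $0$, first derivative $0$ by the choice of $\rho$, and second derivative $V$. Hence
$$\int U^q\log U=0,\qquad\int U^q\log^2U=V,\qquad N(U)^{-q}=1-\tfrac V2\varepsilon^2+O(\varepsilon^4).$$
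Apply (5) to $U$, then the HLS inequality and (7) to $u_\varepsilon$:
$$1-\frac V2\varepsilon^2+O(\varepsilon^4)\le\Big(\frac{C_\varepsilon}{C_0}\Big)^{q/2}\le\|u_\varepsilon\|_q^q\le1-\frac{\varepsilon^2}2\int u_\varepsilon^q\log^2u_\varepsilon.\tag{8}$$
Thus $C_\varepsilon\to C_0$, $\|u_\varepsilon\|_q\to1$ and $\limsup\int u_\varepsilon^q\log^2u_\varepsilon\le V$.

By Lemma 3 and (F2), every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ converges almost everywhere and in $L^q$ to some $v=\mathcal D_\theta U$. By Fatou's lemma,
$$V+(n\theta/q)^2=\int v^q\log^2v\le\liminf\int u_\varepsilon^q\log^2u_\varepsilon\le V.$$
So $\theta=0$. It follows that $u_\varepsilon\to U$ in $L^q$ and $\int u_\varepsilon^q\log^2u_\varepsilon\to V$. The two ends of (8) now agree up to $o(\varepsilon^2)$, which gives both expansions. ∎

The profiles $u_\varepsilon$ are monotone and $U$ is continuous. Hence $u_\varepsilon\to U$ also uniformly on each shell $\Sigma_R=\{1/R<|x|<R\}$.

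## 4. The second variation

From now on we allow $\varepsilon=0$, with the convention $\mathcal E_0=\{U\}$.

Let $u\in\mathcal E_\varepsilon$. By (5), $u$ minimizes $C_\varepsilon N(|f|)^2-H(f,f)$ over all real $f\in X$. Differentiating and using (6), we get
$$|\cdot|^{-\lambda}*u=\frac{C_\varepsilon}{2q}\big(au^{a-1}+bu^{b-1}\big).$$
In particular $u>0$. Moreover, both marginals of the probability measure
$$dP=C_\varepsilon^{-1}u(x)u(y)|x-y|^{-\lambda}\,dx\,dy$$
have density $\nu=\frac1{2q}(au^a+bu^b)$.

**Lemma 4.** *Let $W\subset\mathbb R^n\times\mathbb R^n$ be measurable and invariant under simultaneous rotations of $x$ and $y$. Then*
$$\int_W\Big|\phi(x)\,\omega\Big(\frac{x-y}{|x-y|}\Big)\Big|\,dP\le P(W)^{1/2}\,\|\phi\|_{L^2(\nu)}\|\omega\|_2.$$

*Proof.* The image of $P|_W$ under $(x,y)\mapsto\frac{x-y}{|x-y|}$ is rotation invariant, so it equals $P(W)\mu$. Apply Cauchy–Schwarz. ∎

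For $\phi\in L^2(U^qdx)$ and even $\omega\in L^2(\mu)$, let $Q=Q_+-Q_-$, where
$$Q_+(\phi,\omega)=(q-1)\int U^q\phi^2+\frac{p-1}2\int\omega^2d\mu,$$
$$Q_-(\phi,\omega)=C_0^{-1}\big[H(U\phi,U\phi)+2H_\omega(U\phi,U)\big].$$
These quadratic forms are bounded, by the HLS inequality and Lemma 4.

**Lemma 5.** *Suppose that $\int U^q\phi\,\zeta_i=0$ for all $i$, that $\omega$ is even and orthogonal to $\mathcal Y_0\oplus\mathcal Y_2$, and that $Q(\phi,\omega)\le0$. Then $\phi=0$ and $\omega=0$.*

*Proof.* First, $Q\ge0$ on all *mean-zero* pairs, meaning those with $\int U^q\phi=\int\omega\,d\mu=0$. For bounded pairs this follows from (1) and Taylor expansion:
$$0\le\|1+s\omega\|_p\|U+sU\phi\|_q^2-C_0^{-1}H_{1+s\omega}(U+sU\phi,U+sU\phi)=s^2Q(\phi,\omega)+O(s^3).$$
The general case follows by density.

Next, for $Y\in\mathcal Y_\ell$, $\xi'\in\mathbb S$ and $s>0$, the Funk–Hecke formula gives
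$$\int e^{s\,\xi'\cdot\xi}\,Y(\xi)\,d\mu(\xi)=\Gamma(n/2)\,(2/s)^{n/2-1}I_{\ell+n/2-1}(s)\,Y(\xi').$$
For $\kappa\geq0$, the modified Bessel functions $I_\kappa$ are positive and satisfy
$$I_\kappa(s)-I_{\kappa+2}(s)=\frac{2(\kappa+1)}sI_{\kappa+1}(s)>0.$$
Both $k(z)=|z|^{-\lambda}$ and $U(z)$ are positive superpositions of Gaussians, because $(c+|z|^2)^{-\kappa}=\Gamma(\kappa)^{-1}\int_0^\infty s^{\kappa-1}e^{-s(c+|z|^2)}ds$ for $\kappa>0$ and $c\geq0$. Hence, for $F\in\{k,U\}$ and distinct $r,r'>0$,
$$\int F(r\xi'-r'\xi)\,Y(\xi)\,d\mu(\xi)=F_\ell(r,r')\,Y(\xi'),\qquad\text{where }F_\ell>F_{\ell+2}>0.\tag{9}$$

Expand $\phi=\sum_Yv_Y(|x|)Y(x/|x|)$ and $\omega=\sum_Yc_YY$ in a real orthonormal basis of spherical harmonics. By (9), distinct $Y$ do not interact, so
$$Q(\phi,\omega)=\sum_YQ(v_YY,c_YY).$$
Each pair in this sum has mean zero, so each term is nonnegative. Hence every term vanishes. For $Y$ of degree $\ell$, (9) also gives
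$$Q_-(vY,cY)=\frac{|\mathbb S|^2}{C_0}\int_0^\infty\!\!\int_0^\infty r^{n-1}(Uv)(r)\Big[k_\ell(r,r')\,(Uv)(r')\,r'^{\,n-1}+2c\,U_\ell(r,r')\,r'^{\,\alpha-1}\Big]dr\,dr'.$$

Suppose that some $c_Y\ne0$. Then $Y$ has even degree $\ell\ge4$. Also $v_Y\ne0$, since $Q(0,c_YY)>0$. Replace $(v_YY,c_YY)$ by the mean-zero pair $(|v_Y|\widetilde Y,|c_Y|\widetilde Y)$, where $\widetilde Y\in\mathcal Y_2$ has norm $1$. This leaves $Q_+$ unchanged and, by (9), strictly increases $Q_-$. The new pair has $Q<0$, which is impossible.

Hence $\omega=0$, and (F3) gives $\phi=0$. ∎

## 5. The local estimate

In the rest of the paper we work with sequences and often omit the index $j$. The quantities $a,b,X,N$ refer to $\varepsilon_j$. Bounds written with $O(\cdot)$ hold for large $j$, with constants that may depend on the sequence.

For $s\ge-1$ let $\beta_r(s)=(1+s)^r-1-rs$. Uniformly for $r$ in compact subsets of $(1,\infty)$,
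$$\beta_r(s)\ge cs^2\ \ (|s|\le1),\qquad\beta_r(s)\ge cs^r\ \ (s\ge1),\qquad\beta_r(s)\sim\tfrac{r(r-1)}2s^2\ \ (s\to0).$$
Suppose that $w\ge-1$ on a probability space and $\int\beta_r(w)=O(t^2)$. Splitting at $|w|=1$ gives, for $0<\eta\le1$,
$$\|w\|_r=O(t+t^{2/r}),\qquad\int_{\{|w|>\eta\}}(|w|+|w|^r)=O(t^2/\eta).\tag{10}$$
For a normal shape, $\|\Omega\|_p=1$ and (4) give
$$\int\beta_p(\Omega-1)\,d\mu=p\,\sigma(K)^2.\tag{11}$$
Finally, define a bounded linear map $\Pi:L^q\to\mathbb R^{n+2}$ by $(\Pi h)_i=\int h\,U^{q-1}\zeta_i$.

**Lemma 6.** *Let $0\le\varepsilon_j\to0$ and $u_j\in\mathcal E_{\varepsilon_j}$. Let $f_j\ge0$ satisfy $f_j\to U$ in $L^q$ and $N(f_j)\to1$. Let $K_j$ be normal shapes with $\sigma(K_j)\to0$. Then*
$$\|f_j-u_j\|_X^2+\sigma(K_j)^2=O\big(\delta_{\varepsilon_j}(f_j,K_j)+|\Pi(f_j-u_j)|^2\big).$$

*Proof.* Write $h=f-u=u\phi$, $\omega=\Omega-1$, $\sigma=\sigma(K)$, $\delta=\delta_\varepsilon(f,K)$, $A=\int f^a$ and $B=\int f^b$. By Theorem 1, $h\to0$ in $L^q$ and $C_\varepsilon\to C_0$. Fatou's lemma gives $\liminf A\ge1$ and $\liminf B\ge1$. Since $AB\to1$, both $A$ and $B$ tend to $1$.

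*Step 1: expansion.* Define $t\ge0$ by
$$t^2=\frac1q\int\big(u^a\beta_a(\phi)+u^b\beta_b(\phi)\big)+\frac1p\int\beta_p(\omega)\,d\mu.$$
By (6), (11) and the equation for $u$,
$$t^2=\frac{A+B-2}q-\frac{2H(u,h)}{C_\varepsilon}+\sigma^2\longrightarrow0.$$
Since $u$ is radial, $H_\omega(u,u)=C_\varepsilon\int\omega\,d\mu=-C_\varepsilon\sigma^2$. Expanding $N(f)^2=(AB)^{1/q}$ and $H_{1+\omega}(u+h,u+h)$, we therefore get
$$\delta=t^2-\frac{H(h,h)+2H_\omega(h,u)+H_\omega(h,h)}{C_\varepsilon}+O\big((A-1)^2+(B-1)^2\big).\tag{12}$$

Apply (10) with the probability measures $u^adx$, $u^bdx$ and $\mu$. Since $b<2$ for large $j$,
$$\|h\|_q\le\|h\|_X=O(t),\qquad\|\omega\|_p=O(t+t^{2/p}).$$
Also $\sigma\le t$, so it suffices to prove $t^2=O(\delta+|\Pi h|^2)$. Suppose instead that, along a subsequence,
$$t>0,\qquad\delta=o(t^2),\qquad\Pi h=o(t).\tag{13}$$

*Step 2: removing large values.* Put $\eta=1/|\log t|$ and
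$$\bar\phi=\phi\,1_{\{|\phi|\le\eta^2\}},\qquad\bar h=u\bar\phi,\qquad\bar\omega=\omega\,1_{\{|\omega|\le\eta\}}.$$
By (10) and $2|s|^q\le|s|^a+|s|^b$,
$$\|h-\bar h\|_q=O\big((t/\eta)^{2/q}\big),\qquad\int|\phi-\bar\phi|\,\nu=O(t^2/\eta^2),\qquad\|\omega-\bar\omega\|_1=O(t^2/\eta).\tag{14}$$
All three quantities are $o(t)$. Since $q<2$ and $\frac1p+\frac1q>1$, inequality (1) gives
$$H_\omega(h-\bar h,u)=O\big((t+t^{2/p})(t/\eta)^{2/q}\big)=o(t^2).$$
Since $|\bar h|\le\eta^2u$,
$$|H_{\omega-\bar\omega}(\bar h,u)|\le\eta^2C_\varepsilon\|\omega-\bar\omega\|_1=O(\eta t^2)=o(t^2).$$
By (1), the terms $H_\omega(h,h)$ and $H(h,h)-H(\bar h,\bar h)$ are also $o(t^2)$. So the numerator in (12) equals
$$H(\bar h,\bar h)+2H_{\bar\omega}(\bar h,u)+o(t^2).\tag{15}$$

*Step 3: passing to the limit.* The behavior of $\beta_r$ near $0$ gives
$$(q-1)\int\bar\phi^2\nu+\frac{p-1}2\int\bar\omega^2d\mu\le(1+o(1))\,t^2.$$
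Along a subsequence, then, $\sqrt\nu\,\bar\phi/t\rightharpoonup U^{q/2}\phi_0$ in $L^2(\mathbb R^n)$ and $\bar\omega/t\rightharpoonup\omega_0$ in $L^2(\mu)$, with
$$Q_+(\phi_0,\omega_0)\le1.$$
We claim that
$$\begin{gathered}\frac{\Pi\bar h}t\to\Pi(U\phi_0),\qquad\frac1t\int u^r\bar\phi\to\int U^q\phi_0\quad(r=a,b),\\ \frac{H(\bar h,\bar h)}{t^2}\to H(U\phi_0,U\phi_0),\qquad\frac{H_{\bar\omega}(\bar h,u)}{t^2}\to H_{\omega_0}(U\phi_0,U).\end{gathered}\tag{16}$$

First restrict all spatial variables to a shell $\Sigma_R$. There $u\to U$ and $\nu\to U^q$ uniformly, so $\bar h/t\rightharpoonup U\phi_0$ in $L^2(\Sigma_R)$. This gives the first two restricted limits. The third holds because the locally integrable kernel $|x-y|^{-\lambda}$ defines a compact operator on $L^2(\Sigma_R)$. The fourth restricted expression is
$$|\mathbb S|\int_{\Sigma_R}\int_{\mathbb S}\frac{\bar h(x)}t\,\frac{\bar\omega(\xi)}t\Big[\int_0^{2R}r^{\alpha-1}(u1_{\Sigma_R})(x-r\xi)\,dr\Big]d\mu(\xi)\,dx.$$
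The bracket converges uniformly to a bounded function, and the product in front of it converges weakly in $L^2(\Sigma_R\times\mathbb S)$. So the fourth restricted limit holds as well.

To remove the restriction, let $e_R=\int_{\Sigma_R^c}\nu$. Since $\nu$ and $U^q$ both have integral $1$, we have $\lim_{R\to\infty}\lim_{j\to\infty}e_R=0$. Since $u^a,u^q,u^b\le C\nu$, Hölder's inequality gives
$$\int_{\Sigma_R^c}(u^a+u^b)|\bar\phi|\le Ct\,e_R^{1/2},\qquad\|\bar h1_{\Sigma_R^c}\|_q\le Ct\,e_R^{1/q-1/2},$$
with $C$ independent of $j$ and $R$. Together with the HLS inequality, these bounds control the tails of the first three expressions in (16). For the fourth, apply Lemma 4 with $W=(\Sigma_R\times\Sigma_R)^c$. Since $P(W)\le2e_R$, its tail is at most $Ce_R^{1/2}$. This proves (16).

*Step 4: conclusion.* By (13), (14) and (16), $\Pi(U\phi_0)=0$. In particular $\int U^q\phi_0=0$, so
$$A-1=a\int u^a\phi+O(t^2)=o(t),$$
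and likewise $B-1=o(t)$. By (4) and (14), the even function $\omega_0$ is orthogonal to $\mathcal Y_0\oplus\mathcal Y_2$.

Divide (12) by $t^2$ and use (13), (15) and (16). We obtain
$$Q_-(\phi_0,\omega_0)=1\ge Q_+(\phi_0,\omega_0).$$
Lemma 5 then forces $(\phi_0,\omega_0)=(0,0)$, which contradicts $Q_-(\phi_0,\omega_0)=1$. ∎

## 6. From local to global

**Proposition 7.** *Let $0\le\varepsilon_j\to0$ and $u_j\in\mathcal E_{\varepsilon_j}$. Let $f_j\ge0$ and normal shapes $K_j$ satisfy $N(f_j)\to1$ and $\delta_j:=\delta_{\varepsilon_j}(f_j,K_j)\to0$. Then there are $g_j\in\mathbb R^{n+2}$ such that*
$$\|g_jf_j-u_j\|_X^2+\sigma(K_j)^2=O(\delta_j).$$

*Proof.* The hypotheses give $H_{K_j}(f_j,f_j)\to C_0$. By (1) and $\|f_j\|_q\le N(f_j)$, also $\|f_j\|_q\to1$.

*Step 1: the conclusion holds if $\sigma(K_j)\to0$.* In this case $\|\Omega_j-1\|_p\to0$ by (10) and (11). So $H(f_j,f_j)\to C_0$ by (1). By (F2), after translations and dilations we may assume that $f_j\to U$ in $L^q$.

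The map $(g,f,v)\mapsto\Pi(gf-v)$ is $C^1$ on $\mathbb R^{n+2}\times L^q\times L^q$. To see this, change variables so that $g$ acts on the smooth functions $\chi_i=U^{q-1}\zeta_i$. They satisfy
$$|\chi_i|+(1+|x|)|\nabla\chi_i|\le CU^{q-1}\in L^{q'}.$$
At $(0,U,U)$, the derivative in $g$ is the invertible Gram matrix $\big(\int U^q\zeta_i\zeta_k\big)_{i,k}$. The implicit function theorem gives $g_j\to0$ with $\Pi(g_jf_j-u_j)=0$ for large $j$.

Now $g_jf_j\to U$ in $L^q$, and $g_j$ multiplies $N(f_j)^2$ and $\delta_j$ by $1+o(1)$. Lemma 6 applied to $g_jf_j$ gives the conclusion.

*Step 2: $\sigma(K_j)$ always tends to $0$.* Otherwise, pass to a subsequence with $\sigma(K_j)\ge c>0$. Choose simple functions $F_j\ge0$ with $\|F_j\|_q=1$ and $\|F_j-f_j\|_q\to0$. By (1), their deficits at $\varepsilon=0$ tend to zero. So there are positive numbers $s_j\to0$ with
$$\delta_0(F_j,K_j)\le s_j^3.$$

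Write $F_j=\sum_ic_i1_{E_i}$ with $c_i>0$ and nested sets $E_i$. Apply a flow from (F4) simultaneously to $K_j$ and to the $E_i$. The $E_i$ stay nested, so the function keeps $L^q$ norm $1$. The set $K_j$ stays a shape, because the flow preserves measure and inclusions and commutes with $x\mapsto rx$. By (3), the deficit $\delta_0$ does not increase.

Finitely many such flows in succession move $K_j$ continuously to a shape as close to $\mathbb B$ as we wish. Since $\sigma$ is continuous and $\sigma(\mathbb B)=0$, for large $j$ we can stop at a moment when $\sigma=s_j$. Then apply an element of $\mathrm{SL}(n)$ to make the shape normal. This produces pairs $(\widetilde F_j,\widetilde K_j)$ with
$$\|\widetilde F_j\|_q=1,\qquad\sigma(\widetilde K_j)=s_j\to0,\qquad\delta_0(\widetilde F_j,\widetilde K_j)\le s_j^3.$$
Step 1, with $\varepsilon_j=0$, gives $s_j^2=O(s_j^3)$. This is a contradiction. ∎

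## 7. Proof of Theorem 2

### Stability and uniqueness

Let $J(f)=H(f,f)$ and $G=\{I\}$ in the Euclidean case, and let $J=\mathscr A$ and $G=\mathrm{SL}(n)$ in the affine case. For $u\in\mathcal E_\varepsilon$ and $f\ge0$ with $M(f)=1$, put
$$\Delta=1-\frac{J(f)}{C_\varepsilon},\qquad d=\inf_{y\in\mathbb R^n,\ T\in G}\|f-u(T(\cdot-y))\|_X\le3.$$
We claim that $\Delta\ge c\varepsilon^2d^2$ for all small $\varepsilon>0$ and all such $u$ and $f$. If not, there are sequences $\varepsilon_j\to0^+$, $u_j$ and $f_j$ with
$$\Delta_j<\varepsilon_j^2d_j^2/j.\tag{17}$$

We may assume that $J(f)=H_K(f,f)$ with $K$ normal. In the Euclidean case take $K=\mathbb B$. In the affine case use (2) and apply an element of $\mathrm{SL}(n)$, which changes neither $\Delta$ nor $d$.

With $A=\int f^a$ and $B=\int f^b$ we have $A+B=2$, so
$$N(f)^2=\big(1-(A-1)^2\big)^{1/q}\le1-(A-1)^2/q.$$
Hence
$$\Delta=\delta_\varepsilon(f,K)+1-N(f)^2\ge\delta_\varepsilon(f,K)+(A-1)^2/q.$$
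Thus $\|f\|_a$ and $\|f\|_b$ are $1+O(\sqrt\Delta)$. Proposition 7 gives $g=(s,\theta,y)$ with
$$\|gf-u\|_X=O(\sqrt\Delta).$$

The map $g$ multiplies $L^r$ norms by $\exp\big(s+n\theta(\frac1q-\frac1r)\big)$. By (6), this factor must be $1+O(\sqrt\Delta)$ for both $r=a$ and $r=b$. Since $\frac1a-\frac1b=\frac{2\varepsilon}{ab}$, it follows that
$$\theta=O(\sqrt\Delta/\varepsilon),\qquad s=O(\sqrt\Delta).$$
Both tend to $0$ by (17). The inverse of $g$ has norm $O(1)$ on $X$, so $f$ lies within $O(\sqrt\Delta)$ of a translate of $v=e^{-s}\mathcal D_{-\theta}u$.

It remains to compare $v$ with $u$, and Lemma 6 does this without any regularity theory. Indeed, $v\to U$ in $L^q$, $N(v)\to1$ and $\delta_\varepsilon(v,\mathbb B)=0$. Lemma 6 and the $C^1$ property from §6 give
$$\|v-u\|_X=O(|\Pi(v-u)|)=O(|s|+|\theta|).$$
Altogether $d=O(\sqrt\Delta/\varepsilon)$. This contradicts (17) and proves the claim.

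Apply the claim with $f$ any other element of $\mathcal E_\varepsilon$. Then $d=0$, and (F1) gives $\|f-u\|_q\le d=0$. This proves (i). Since $C_\varepsilon\to C_0$ and $\|\cdot\|_q\le\|\cdot\|_X$, the claim also gives (ii). We decrease $\varepsilon_0$ so that it is below the positive number $\min\{q-1,2-q,\frac n\alpha-q\}$.

### Sharpness

Let $u=u_\varepsilon$. For $0<s\le1$ put
$$F_s(x)=e^su(r_sx),\qquad r_s^n=e^{qs}\cosh(\varepsilon s).$$
Then $F_s=F_s^*$, $M(F_s)=1$, and
$$\mathscr A(F_s)=H(F_s,F_s)=C_\varepsilon\cosh(\varepsilon s)^{-2/q}.$$
Since $\cosh z\le e^{z^2/2}$, both deficits are at most $C_\varepsilon\varepsilon^2s^2/q$.

By (F1), each of the four distances of $F_s$ is at least $\|F_s-u\|_q$. We have $r_s^n\ge1+s$ and $r_s<3$, and both $F_s$ and $u$ have $L^q$ norm at most $1$. Writing $u(3)$ for the value of $u$ at radius $3$, we get
$$q\|F_s-u\|_q\ge\int_{\mathbb B}(F_s^q-u^q)=\frac1{\cosh(\varepsilon s)}\int_{r_s\mathbb B}u^q-\int_{\mathbb B}u^q\ge|\mathbb B|\,u(3)^q\,s-\frac{\varepsilon^2s^2}2.$$
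Since $u_\varepsilon(3)\to U(3)>0$, after decreasing $\varepsilon_0$ the right side is at least $c's$, with $c'>0$ depending only on $n$ and $\alpha$.

So, for $\kappa>0$, the deficit of $F_s$ divided by the $\kappa$-th power of its distance is at most a constant times $\varepsilon^2s^{2-\kappa}$. Taking $\kappa=2$ bounds the best constants by $C\varepsilon^2$. Letting $s\to0$ rules out every $\kappa<2$. This proves (iii). ∎
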